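\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Lc}{\mathcal L}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[$W^{2,1}$ solutions and the Dini condition]{A short proof of the $W^{2,p}$ regularity of $W^{2,1}$ solutions to non-divergence elliptic equations with Dini coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{strong solutions, higher integrability, Dini continuity}
\subjclass{Primary: 35B65}

\begin{abstract}
Escauriaza and Montaner showed that a $W^{2,1}$ solution of a non-divergence form elliptic equation with Dini continuous coefficients and right-hand side in $L^p$ is locally in $W^{2,p}$. This note gives a direct proof of their theorem, including the estimate with a constant independent of the Dini modulus. Duality, adjoint solutions and the iteration over scales are replaced by a pointwise convolution inequality for the Hessian, which follows from integration by parts. The only elliptic estimate quoted is the Calder\'on--Zygmund inequality for the Laplacian.
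\end{abstract}
\maketitle

\section{Introduction}

This note concerns strong solutions of elliptic equations whose Hessian is only known to be integrable. Let $\Omega\subset\R^n$ be a bounded domain, and let $A(x)=(a_{ij}(x))$ be a real symmetric matrix, continuous in $\overline\Omega$, such that for some $\lambda>0$
\begin{equation}\label{ellipticity}
\lambda|\xi|^2\le A(x)\xi\cdot\xi\le\lambda^{-1}|\xi|^2,\qquad \xi\in\R^n,\ x\in\Omega.
\end{equation}
The operator under study is
\begin{equation*}
\Lc u=\tr(AD^2u)=\sum_{i,j=1}^n a_{ij}(x)\partial_{ij}u.
\end{equation*}
We take $n\ge2$, since for $n=1$ the equation $\Lc u=f$ just says $u''=f/a_{11}$. Matrices carry the Hilbert--Schmidt norm, so that $|\tr(PQ)|\le|P||Q|$.

When $1<q<p<\infty$, a $W^{2,q}_{loc}$ solution of $\Lc u=f\in L^p$ belongs to $W^{2,p}_{loc}$ \cite[Lemma 9.16]{GT}. For $q=1$ this can fail, even with $f=0$ \cite[Theorem 3]{EM}, so more than continuity must be asked of $A$.

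\begin{definition}
The matrix $A$ is \emph{Dini continuous} in $\overline\Omega$ if $|A(x)-A(y)|\le\theta(|x-y|)$ for all $x,y\in\Omega$, where $\theta:[0,\infty)\to[0,\infty)$ is non-decreasing and
\begin{equation}\label{dini}
\int_0^1\frac{\theta(t)}{t}\,dt<\infty.
\end{equation}
\end{definition}

The doubling condition on $\theta$ that is included in the definition in \cite{EM} will not be needed.

The end-point question arose first for equations in divergence form. Serrin \cite{Serrin} conjectured that $W^{1,1}$ weak solutions have locally finite energy when the coefficients are H\"older continuous. Hager and Ross \cite{HR} treated solutions in $W^{1,q}$, $q>1$, and Brezis \cite{Brezis,Ancona} reached $q=1$, for Dini coefficients, by a duality argument. Jin, Maz'ya and Van Schaftingen \cite{JMV} showed that continuity alone does not suffice. The non-divergence counterpart of Brezis' theorem is due to Escauriaza and Montaner \cite[Theorem 2]{EM}, and it is the result reproved here.

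\begin{theorem}\label{main}
Let $A$ be Dini continuous in $\overline\Omega$, $1<p<\infty$ and $f\in L^p(\Omega)$. Every $u\in W^{2,1}(\Omega)$ with $\Lc u=f$ a.e.\ in $\Omega$ belongs to $W^{2,p}_{loc}(\Omega)$, and for each compact set $K\subset\Omega$
\begin{equation}\label{estimate}
\|u\|_{W^{2,p}(K)}\le C\left[\|u\|_{W^{2,1}(\Omega)}+\|f\|_{L^p(\Omega)}\right].
\end{equation}
The constant $C$ is determined by $n$, $p$, $\lambda$, $K$, $\Omega$ and any modulus of uniform continuity of $A$. It does not depend on the Dini modulus.
\end{theorem}

The earlier proofs that we know of follow Brezis' scheme, which moves the difficulty to the boundedness of solutions of the adjoint equation $\sum\partial_{ij}(a_{ij}v)=\zeta$. In \cite{EM} one solves adjoint problems with $L^p$ boundary data, proves a harmonic approximation lemma for them, and iterates it over a sequence of scales. Dong and Kim \cite[Corollary 4.2]{DK} keep the duality and control the adjoint solutions through weak type-$(1,1)$ estimates and a Campanato iteration with exponent below one. Their result covers the larger class of coefficients with Dini mean oscillation, which is not considered here. The continuity of adjoint solutions for Dini coefficients goes back to Sj\"ogren \cite{Sjogren}; see \cite{Kim} for a survey of this theory.

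The proof below does not use the adjoint operator. On a small ball we write $u=v+h$, with $v\in W^{2,p}$ and $\Lc h=0$. The function $v$ comes from the following classical fact, which needs no Dini condition.

\begin{lemma}\label{local}
For each $1<q<\infty$ there is $\delta_q>0$, depending only on $n$, $q$ and $\lambda$, with the following property. If $B=B_R(x_0)\subset\Omega$ and $|A-A(x_0)|\le\delta_q$ in $B$, then
\begin{itemize}
\item[(i)] for each $f\in L^q(B)$ there is $v\in W^{2,q}(B)$ with $\Lc v=f$ a.e.\ in $B$;
\item[(ii)] $\|D^2w\|_{L^q(B)}\le\delta_q^{-1}\|\Lc w\|_{L^q(B)}$ for all $w\in W^{2,q}_0(B)$.
\end{itemize}
\end{lemma}

The main point is that the Hessian of $h$ is locally bounded.

\begin{lemma}\label{bounded}
Let $A$ be Dini continuous in $\overline\Omega$. There is $R_0=R_0(n,\lambda,\theta)>0$ such that, if $B\subset\Omega$ is a ball of radius at most $R_0$ and $h\in W^{2,1}(B)$ satisfies $\Lc h=0$ a.e.\ in $B$, then
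\begin{equation*}
\dist(x,\partial B)^n\,|D^2h(x)|\le C(n,\lambda)\,\|D^2h\|_{L^1(B)}\quad\text{for a.e. }x\in B.
\end{equation*}
\end{lemma}

To prove it, we freeze the coefficients at each Lebesgue point of $D^2h$. This shows that the left-hand side $V$ satisfies $V\le M+k*V$, where $M$ is a constant and $k$ is a multiple of $\theta(|z|)|z|^{-n}$, cut off to a small ball. The Dini condition says exactly that $k$ is integrable. The convolution term can then be absorbed in $L^1$, where $V$ is known to lie from the start. For this reason neither a dual problem nor an approximation of the equation is required.

The individual devices are old. Freezing the coefficients at the point where the Hessian is evaluated is the idea behind the representation formula of Chiarenza, Frasca and Longo \cite{CFL}, in the tradition of Levi's parametrix. Lemma \ref{pointwise} below is a crude form of such a formula, with absolute values inside the integral. Its proof is modelled on that of the mean value theorem, and the differentiation of a mollification with respect to its scale appears in Trudinger's approach to the Schauder estimates \cite{Trudinger}. Distance weights are standard in interior estimates \cite{DN}. For solutions already known to be in $W^{2,2}$, the local boundedness of the Hessian is also well known; see \cite[Theorem 1.6]{DK}. The contribution of this note is the observation that these devices apply directly to $W^{2,1}$ solutions and yield Theorem \ref{main}.

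Section \ref{S:local} recalls the short proof of Lemma \ref{local}. Lemma \ref{bounded} is proved in Section \ref{S:bounded}, and Theorem \ref{main} in Section \ref{S:main}.

\section{Existence of local solutions}\label{S:local}

We use the Calder\'on--Zygmund inequality in the following form \cite[Theorem 9.9 and Corollary 9.10]{GT}. Let $U\subset\R^n$ be a bounded domain and $1<q<\infty$. The Newtonian potential $w$ of a function $g\in L^q(U)$ lies in $W^{2,q}(U)$, solves $\Delta w=g$ a.e.\ in $U$, and satisfies
\begin{equation*}
\|D^2w\|_{L^q(U)}\le C(n,q)\|\Delta w\|_{L^q(U)}.
\end{equation*}
The same inequality holds for every $w\in W^{2,q}_0(U)$.

\begin{proof}[Proof of Lemma \ref{local}]
Put $\Lc_0w=\tr(A(x_0)D^2w)$ and let $\|\cdot\|$ be the norm of $L^q(B)$. A linear change of variables turns $\Lc_0$ into $\Delta$. Hence there are $C_0=C_0(n,q,\lambda)$ and a linear map $T:L^q(B)\to W^{2,q}(B)$ such that
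\begin{equation*}
\Lc_0Tg=g,\qquad \|D^2Tg\|\le C_0\|g\|,\qquad \|D^2w\|\le C_0\|\Lc_0w\|
\end{equation*}
for $g\in L^q(B)$ and $w\in W^{2,q}_0(B)$. Take $\delta_q=1/(2C_0)$. Then
\begin{equation*}
\|\Lc Tg-g\|\le\delta_q\|D^2Tg\|\le\tfrac12\|g\|,
\end{equation*}
so $\Lc T$ is invertible on $L^q(B)$, and $v=T(\Lc T)^{-1}f$ proves (i). Likewise $\|D^2w\|\le C_0\|\Lc w\|+\frac12\|D^2w\|$, which is (ii).
\end{proof}

\section{Proof of Lemma \ref{bounded}}\label{S:bounded}

We begin with an inequality valid for arbitrary $W^{2,1}$ functions. Its right-hand side is allowed to be infinite.

\begin{lemma}\label{pointwise}
Let $A_0$ be a constant symmetric matrix satisfying \eqref{ellipticity}, let $w\in W^{2,1}(B_r(x))$, and suppose that $x$ is a Lebesgue point of $D^2w$. Then, with $N=N(n,\lambda)$,
\begin{equation}\label{E:pointwise}
|D^2w(x)|\le\frac{N}{r^n}\int_{B_r(x)}|D^2w|\,dy+N\int_{B_r(x)}\frac{|\tr(A_0D^2w(y))|}{|x-y|^n}\,dy.
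\end{equation}
\end{lemma}

\begin{proof}
The matrix $S=(\lambda A_0)^{1/2}$ satisfies $\lambda|z|\le|Sz|\le|z|$, and the Laplacian of $z\mapsto w(x+rSz)$ is $\lambda r^2\tr(A_0D^2w)(x+rSz)$. After this change of variables we may assume that $x=0$, $r=1$ and $A_0=I$.

Fix a radial function $\rho(z)=\rho_0(|z|)$ in $C_0^\infty(B_1)$ with $\int\rho=1$, and let $\psi(z)=\int_{|z|}^\infty s\rho_0(s)\,ds$. Then $\nabla\psi(z)=-z\rho(z)$ and $\psi\in C_0^\infty(B_1)$. Consider the averages
\begin{equation*}
m(t)=\int\rho(z)\,(D^2w)(tz)\,dz,\qquad 0<t\le1.
\end{equation*}
If $w$ is smooth, integration by parts gives
\begin{align*}
m'(t)&=-\sum_{i=1}^n\int\partial_i\psi(z)\,(\partial_iD^2w)(tz)\,dz\\
&=t\int\psi(z)\,(D^2\Delta w)(tz)\,dz=\frac1t\int D^2\psi(z)\,(\Delta w)(tz)\,dz.
\end{align*}
Thus, for $0<\e<1$,
\begin{equation}\label{identity}
m(\e)=m(1)-\int_\e^1\int_{B_t}(D^2\psi)(y/t)\,\Delta w(y)\,dy\,\frac{dt}{t^{n+1}}.
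\end{equation}
For fixed $\e$, both sides of \eqref{identity} are continuous in $w$ for the norm of $W^{2,1}(B_1)$. By density, the identity holds for all $w$ in that space. Since $\int_{|y|}^\infty t^{-n-1}\,dt=|y|^{-n}/n$, it implies
\begin{equation*}
|m(\e)|\le\|\rho\|_{L^\infty}\int_{B_1}|D^2w|\,dy+\frac{\|D^2\psi\|_{L^\infty}}{n}\int_{B_1}\frac{|\Delta w(y)|}{|y|^n}\,dy.
\end{equation*}
Finally, $m(\e)\to D^2w(0)$ as $\e\to0$, because $0$ is a Lebesgue point.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bounded}]
With $N$ as in \eqref{E:pointwise}, set $k(z)=2^nN\theta(|z|)|z|^{-n}$ for $0<|z|<R_0$, and $k=0$ elsewhere. By \eqref{dini} we can choose $R_0$ so that
\begin{equation}\label{small}
\int_{\R^n}k\,dz=2^nN\,|\partial B_1|\int_0^{R_0}\frac{\theta(t)}{t}\,dt\le\frac12.
\end{equation}
Let $d(x)=\dist(x,\partial B)$ and define
\begin{equation*}
M=2^nN\|D^2h\|_{L^1(B)},\qquad V=d^n|D^2h|\ \text{ in }B,\qquad V=0\ \text{ outside }B.
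\end{equation*}
Since $h\in W^{2,1}(B)$, we have $V\in L^1(\R^n)$.

Let $x\in B$ be a Lebesgue point of $D^2h$. The equation $\Lc h=0$ gives, for a.e.\ $y\in B$,
\begin{equation*}
|\tr(A(x)D^2h(y))|=\big|\tr\big((A(x)-A(y))D^2h(y)\big)\big|\le\theta(|x-y|)\,|D^2h(y)|.
\end{equation*}
Apply Lemma \ref{pointwise} to $h$ with $A_0=A(x)$ and $r=d(x)/2$, and multiply by $d(x)^n$. Since $r<R_0$ and $d(x)\le2d(y)$ for $y\in B_r(x)$, we obtain
\begin{equation}\label{convolution}
V(x)\le M+(k*V)(x).
\end{equation}
This is trivially true outside $B$, so it holds a.e.\ in $\R^n$.

Now let $W=\max\{V-2M,0\}$. It is integrable because $0\le W\le V$. Inserting $V\le2M+W$ in the right-hand side of \eqref{convolution} and using \eqref{small}, we find $V\le2M+k*W$, and hence $W\le k*W$ a.e. Therefore
\begin{equation*}
\int_{\R^n}W\,dx\le\int_{\R^n}k*W\,dx\le\frac12\int_{\R^n}W\,dx<\infty.
\end{equation*}
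It follows that $W=0$, that is, $V\le2M$ a.e.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S:main}

Given $x_0\in\Omega$, take a ball $B\subset\Omega$ centered at $x_0$, of radius at most $R_0$, on which $|A-A(x_0)|\le\delta_p$. Lemma \ref{local}(i) provides $v\in W^{2,p}(B)$ with $\Lc v=f$. Then $h=u-v$ is in $W^{2,1}(B)$ and $\Lc h=0$, so $D^2h$ is locally bounded in $B$ by Lemma \ref{bounded}. Thus $h\in W^{2,\infty}_{loc}(B)$ and $u=v+h\in W^{2,p}_{loc}(B)$. This proves that $u\in W^{2,p}_{loc}(\Omega)$.

Once this is known, \eqref{estimate} is the usual interior estimate for continuous coefficients. We derive it to show that the Dini modulus does not enter. Define $1=p_0<p_1<\dots<p_n=p$ by
\begin{equation*}
\frac1{p_j}=1-\frac jn\Big(1-\frac1p\Big).
\end{equation*}
Since $1/p_{j-1}-1/p_j<1/n$, Sobolev's inequality gives $W^{2,p_{j-1}}\subset W^{1,p_j}$ on balls. Choose $0<R<\dist(K,\partial\Omega)$ such that
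\begin{equation}\label{radius}
|A(x)-A(y)|\le\min_{1\le j\le n}\delta_{p_j}\quad\text{whenever }x,y\in\Omega,\ |x-y|\le R.
\end{equation}
For $x_0\in K$ let $B^j=B_{2^{-j}R}(x_0)$, and for $1\le j\le n$ let $\eta_j\in C_0^\infty(B^{j-1})$ be a standard cut-off function equal to $1$ on $B^j$. By the first part of the proof, $\eta_ju\in W_0^{2,p_j}(B^{j-1})$. Moreover,
\begin{equation*}
\Lc(\eta_ju)=\eta_jf+2A\nabla\eta_j\cdot\nabla u+u\,\Lc\eta_j.
\end{equation*}
Lemma \ref{local}(ii), followed by the inequalities of H\"older and Sobolev, yields
\begin{align*}
\|u\|_{W^{2,p_j}(B^j)}&\le C\left[\|f\|_{L^{p_j}(B^{j-1})}+\|u\|_{W^{1,p_j}(B^{j-1})}\right]\\
&\le C\left[\|f\|_{L^p(\Omega)}+\|u\|_{W^{2,p_{j-1}}(B^{j-1})}\right],
\end{align*}
with $C=C(n,p,\lambda,R)$. These $n$ inequalities together give \eqref{estimate} with $B^n$ in place of $K$, and finitely many such balls cover $K$. The resulting constant depends only on $n$, $p$, $\lambda$, $K$ and $R$. By \eqref{radius}, $R$ can be chosen in terms of $n$, $p$, $\lambda$, $\dist(K,\partial\Omega)$ and any modulus of uniform continuity of $A$, whether or not it satisfies \eqref{dini}. \qed

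\end{document}
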